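\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\title{Gauss-Bonnet-Chern Theorem by Inclusion-Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{co}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Nv}{\mathcal N}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dv}{\,d\mathrm{vol}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gauss-Bonnet-Chern Theorem for an arbitrary
closed Riemannian manifold $M$. A covering of $M$ by small balls produces
smooth spheres in $M\times\R$, one for each nonempty intersection of the
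balls. Taken with alternating signs, these spheres cancel pointwise, except
for two isometric copies of $M$, and their signed number is $\chi(M)$. This
reduces the theorem to the sphere, where it follows from the Stokes formula.
No vector fields, Morse theory, triangulations, Thom classes or heat kernels
are used.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

Two observations motivate this note.

The first concerns the paper of Voronov~\cite{Vor}. It builds a symbol calculus
for operators on differential forms and culminates in a proof of the
Gauss-Bonnet-Chern formula for a closed Riemannian $n$-manifold with curvature
$2$-form $\Omega$:
\begin{equation}\label{gbc}
\chi(M)=
\begin{cases}
\displaystyle\int_M \Pf\Bigl(\frac{\Omega}{2\pi}\Bigr), & n \text{ even},\\[2mm]
0, & n \text{ odd}.
\end{cases}
\tag{$*$}
\end{equation}
There, as in Patodi's heat equation proof~\cite{Pat}, the labor goes into
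extracting the Pfaffian from a supertrace. If the aim is formula~\eqref{gbc}
itself, much less has to be known about the integrand. It is enough that it
depends locally on the metric and that its integral is $2$ for every metric on
the sphere.

The second observation explains why this is enough. Let $f_1,\dots,f_N$ be
functions on $M$ such that near each point at least one of them vanishes
identically. For $c>0$ consider the sets
$$
z^2+\sum_{i\in I}f_i(x)=c,\qquad I\subset\{1,\dots,N\},
$$
in $M\times\R$. Counted with the signs $(-1)^{|I|}$, they cancel locally in
pairs. For $I=\varnothing$ we have two copies of $M$. For a suitable choice of
the $f_i$, each of the other sets is a sphere or is empty, and counting the
spheres gives $\chi(M)$.

The familiar short proofs of~\eqref{gbc} have two halves (see the
survey~\cite{Li}). One half concentrates the integral at the zeros of a vector
field, by Chern's transgression~\cite{Ch} or by the Thom form of Mathai and
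Quillen~\cite{MQ}, \cite[\S1.6]{BGV}, or else identifies it with the Euler
number of $TM$, as in~\cite{Bell}. The other half is a separate theorem saying
that this number is $\chi(M)$: the Poincar\'e-Hopf Theorem, or the computation
of the class of the diagonal~\cite[\S11]{BT}. The proofs in~\cite{BE},
\cite{Lys}, \cite{Rag} rely on Morse theory. The cancellation just described
leads from the integral to the Betti numbers directly, and no second theorem is
needed. From topology we use only the Stokes formula, the Mayer-Vietoris
sequence and the homotopy invariance of de~Rham
cohomology~\cite[\S\S2--4]{BT}.

\begin{Rem}[on notation]
``Closed'' means compact without boundary. Manifolds need not be orientable or
connected, and $n\geqslant1$. The Riemannian measure is denoted by
$d\mathrm{vol}$, and the open metric ball by $B(p,r)$. For a manifold $V$ with
finite-dimensional de~Rham cohomology,
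$\chi(V)=\sum_k(-1)^k\dim H^k(V)$. For closed $M$ this is, by the Hodge
Theorem, the index of $d+\delta$ from which~\cite{Vor} starts; we shall not
need this fact.
\end{Rem}

\section{Spheres associated with a covering}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$. Fix $r>0$ such
that $5r$ is less than the injectivity radius and, for every $p\in M$, the
function $\dist(p,\cdot)^2$ has positive definite Hessian on $B(p,5r)$. This is
possible by compactness, because $\dist^2$ is smooth near the diagonal of
$M\times M$ and its Hessian in the second variable equals $2g$ on the diagonal.
Cover $M$ by balls $B_i=B(p_i,r)$, $i=1,\dots,N$.

\subsection{Construction}

Take a smooth convex nondecreasing function $\varphi\colon\R\to\R$ which is
zero on $(-\infty,r^2]$ and positive on $(r^2,\infty)$. For
$I\subset\{1,\dots,N\}$ set
$$
f_i(x):=\varphi\bigl(\dist(p_i,x)^2\bigr),\qquad f_I:=\sum_{i\in I}f_i .
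$$
Each $f_i$ is continuous and nonnegative on $M$ and vanishes on $B_i$. In
$B(p_i,5r)$ it is smooth and is convex along geodesics.

Denote by $\Nv$ the set of all nonempty $I$ for which $f_I$ has a zero. (This is
the nerve of the covering by the closed balls $\overline{B_i}$.) Choose $c>0$ so
small that
\begin{equation}\label{c}
c<\varphi(4r^2),\qquad\text{and}\qquad
Nc<\min_M f_I\quad\text{for all nonempty } I\notin\Nv .
\end{equation}

\begin{de}
For every $I\subset\{1,\dots,N\}$ let
\begin{align*}
\Sigma_I&:=\{(x,z)\in M\times\R \mid f_I(x)+z^2=c\},\\
U_I&:=\{x\in M\mid f_i(x)<c \text{ for all } i\in I\}.
\end{align*}
\end{de}

We give $M\times\R$ the product metric. Then
$\Sigma_\varnothing=M\times\{\pm\sqrt c\}$ consists of two isometric copies
of $M$. The open sets $U_i:=U_{\{i\}}\supset B_i$ cover $M$, and the $U_I$ are
their intersections.

\begin{ex}
Let $M$ be a circle, covered by arcs of which only neighbors meet. Then
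$\Sigma_\varnothing$ is a pair of parallel circles on a cylinder. Each
$\Sigma_{\{i\}}$ is an oval, made of two flat sides lying on these circles and
two rounded ends. The smaller oval $\Sigma_{\{i,i+1\}}$ consists of one end of
$\Sigma_{\{i\}}$, one end of $\Sigma_{\{i+1\}}$, and their common flat pieces.
If we add the large ovals and subtract the small ones, exactly
$\Sigma_\varnothing$ remains.
\end{ex}

\begin{lm}\label{shape}
Let $I\neq\varnothing$. If $I\notin\Nv$, then $U_I$ and $\Sigma_I$ are empty. If
$I\in\Nv$, then $U_I$ is diffeomorphic to a nonempty star-shaped open subset of
$\R^n$, and $\Sigma_I$ is a smooth embedded hypersurface diffeomorphic to $S^n$.
\end{lm}

\begin{proof}
The first statement follows from the second inequality in~\eqref{c}.

Suppose $f_I(p)=0$. Then $\dist(p,p_i)\leqslant r$ for all $i\in I$. For these
$i$, by the first inequality in~\eqref{c} and the triangle inequality,
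$$
\{f_i\leqslant c\}\subset B(p_i,2r)\subset B(p,3r),\qquad
B(p,4r)\subset B(p_i,5r).
$$
Identify $B(p,4r)$ with a ball in $\R^n$ by normal coordinates centered at $p$.
The rays from the origin are geodesics. So each $f_i$, $i\in I$, is smooth on
this ball, vanishes at the origin and is convex along the rays. Hence $U_I$ is
star-shaped about the origin.

Now consider $F(x,z)=f_I(x)+z^2$ on the cylinder
$B(p,4r)\times\R\subset\R^{n+1}$, which contains $\Sigma_I$. For a unit vector
$u\in S^n$, the function $t\mapsto F(tu)$, $t\geqslant0$, is convex and vanishes
at $t=0$. It exceeds $c$ at some point of the cylinder, because
$\{F\leqslant c\}\subset B(p,3r)\times[-\sqrt c,\sqrt c\,]$. Therefore it takes
the value $c$ at exactly one point $t=\tau(u)>0$, and its derivative there is
at least $c/\tau(u)>0$. By the implicit function theorem, $\tau$ is smooth. Thus
$u\mapsto\tau(u)\,u$ is an embedding of $S^n$ with image $\Sigma_I$.
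\end{proof}

\subsection{Counting the spheres}

\begin{lm}\label{count}
$\displaystyle\chi(M)=\sum_{I\in\Nv}(-1)^{|I|-1}$.
\end{lm}

\begin{proof}
Let $V_1,\dots,V_N$ be open subsets of a manifold such that all
$V_I=\bigcap_{i\in I}V_i$, $I\ne\varnothing$, have finite-dimensional
cohomology. Then so does their union, and
\begin{equation}\label{mv}
\chi(V_1\cup\dots\cup V_N)=\sum_{I\neq\varnothing}(-1)^{|I|-1}\chi(V_I).
\end{equation}
For $N=2$ this follows from the Mayer-Vietoris sequence. The general case
follows by induction: apply the case of two sets to
$V_1\cup\dots\cup V_{N-1}$ and $V_N$, whose intersection is the union of the
$N-1$ sets $V_i\cap V_N$.

Take $V_i=U_i$. By Lemma~\ref{shape} and homotopy invariance, $\chi(U_I)$
equals $1$ for $I\in\Nv$ and $0$ for all other nonempty $I$.
\end{proof}

\subsection{The cancellation formula}

\begin{de}
A {\it local invariant} in dimension $n$ assigns to each Riemannian
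$n$-manifold $X$ a continuous function $K_X$ on $X$, in such a way that
isometries between open subsets preserve these functions. For closed $X$ we write
$E(X):=\int_X K_X\dv$.
\end{de}

\begin{thm}\label{cancel}
For any local invariant,
\begin{equation}\label{main}
2E(M)=\sum_{I\in\Nv}(-1)^{|I|-1}E(\Sigma_I),
\end{equation}
where the spheres $\Sigma_I$ carry the metrics induced from $M\times\R$.
\end{thm}

\begin{proof}
Let $\lambda_1,\dots,\lambda_N$ be a partition of unity on $M$ with
$\lambda_i$ supported in $B_i$. Fix $i$. Since $f_i=0$ on $B_i$, the
hypersurfaces $\Sigma_I$ and $\Sigma_{I\cup\{i\}}$ coincide inside the open set
$B_i\times\R$. So do their metrics, and hence their functions $K$. Pairing each
$I$ not containing $i$ with $I\cup\{i\}$, we obtain
$$
\sum_{I\subset\{1,\dots,N\}}(-1)^{|I|}
\int_{\Sigma_I}\lambda_i(x)\,K_{\Sigma_I}\dv=0 .
$$
Summation over $i$ gives $\sum_I(-1)^{|I|}E(\Sigma_I)=0$. The term with
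$I=\varnothing$ is $2E(M)$, and the other terms with $I\notin\Nv$ vanish by
Lemma~\ref{shape}.
\end{proof}

Together with Lemma~\ref{count}, this gives

\begin{co}\label{reduce}
If a local invariant has the same integral $C$ for all Riemannian metrics on
$S^n$, then $2E(M)=C\,\chi(M)$ for every closed Riemannian $n$-manifold $M$.
\end{co}

\begin{rem}
Lemma~\ref{count} is the classical computation of $\chi$ from a good covering,
cp.~\cite[\S5]{BT}. The idea of proving~\eqref{gbc} by adding up small pieces
is also old. Allendoerfer and Weil~\cite{AW} did so with a triangulation, and in
convex geometry one extends Gauss-Bonnet formulas to finite unions of convex
bodies by inclusion-exclusion (see~\cite{Sch}). In those arguments the pieces
have boundaries and corners, whose contributions must be defined and matched.
The step which, to our knowledge, is new is to replace the pieces by the
{\sl closed smooth\/} hypersurfaces $\Sigma_I$. Boundary terms then never
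appear, and additivity comes from the equality of sets used in the proof of
Theorem~\ref{cancel}.
\end{rem}

\section{The Pfaffian and its integral over a sphere}

This section is standard Chern-Weil theory. We include the proof for
completeness. Let $n=2m$.

\subsection{The integrand}

Consider a Euclidean vector bundle of rank $n$ with a metric connection. In a
local orthonormal frame write $\nabla e_b=\sum_a\omega_{ab}\,e_a$. The curvature
$\Omega=d\omega+\omega\wedge\omega$ is a skew-symmetric matrix of $2$-forms, and
\begin{equation}\label{pf}
\Pf\Omega:=\frac1{2^m\,m!}\sum_{\sigma\in\mathfrak S_{n}}\sgn\sigma\;
\Omega_{\sigma(1)\sigma(2)}\wedge\dots\wedge\Omega_{\sigma(n-1)\sigma(n)} .
\end{equation}
An orthogonal change of frame $A$ replaces $\Omega$ by $A^{T}\Omega A$ and thus
multiplies $\Pf\Omega$ by $\det A$.

\begin{de}\label{K}
For a Riemannian $n$-manifold $X$ with the Levi-Civita connection, define $K_X$
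by
$$
\Pf(\Omega/2\pi)=K_X\;\theta^1\wedge\dots\wedge\theta^n,
$$
where $(\theta^a)$ is the coframe dual to $(e_a)$.
\end{de}

The form $\theta^1\wedge\dots\wedge\theta^n$ is also multiplied by
$\det A=\pm1$ under a change of frame. So $K_X$ is a well-defined function, and
it is a local invariant. From now on $E$ denotes its integral. For oriented $X$
we have $E(X)=\int_X\Pf(\Omega/2\pi)$; for nonorientable $X$ this equality is
the meaning of the integral in~\eqref{gbc}.

\begin{ex}\label{round}
On the unit sphere $S^{2m}$ we have $\Omega_{ab}=\theta^a\wedge\theta^b$. All
$(2m)!$ terms of the sum~\eqref{pf} are equal, so $K=(2m-1)!!/(2\pi)^m$. The
volume of this sphere is $2(2\pi)^m/(2m-1)!!$. Hence $E=2$.
\end{ex}

\subsection{Change of metric}

\begin{lm}\label{sphere}
$E(S^n,g)=2$ for every Riemannian metric $g$ on $S^n$.
\end{lm}

\begin{proof}
Let $g_0$ be the round metric and $g_t=(1-t)g_0+tg$. Give $S^n\times[0,1]$ the
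metric $g_t+dt^2$, and let $T$ be the bundle of vectors tangent to the slices
$S^n\times\{t\}$. The Levi-Civita connection followed by the orthogonal
projection onto $T$ is a metric connection in $T$. On each slice it is the
Levi-Civita connection of $g_t$, as for any Riemannian submanifold. Let $\Omega$
be its curvature. Since $T$ is oriented, $\Pf\Omega$, computed in positive
frames, is a global $n$-form on $S^n\times[0,1]$.

This form is closed. Indeed, near a given point take a positive orthonormal
frame parallel along the coordinate rays from this point. Then $\omega=0$ at
the point, hence $d\Omega=d\omega\wedge\omega-\omega\wedge d\omega=0$ there, and
so $d\Pf\Omega=0$ there by~\eqref{pf}. By the Stokes formula and
Example~\ref{round}, $E(S^n,g)=E(S^n,g_0)=2$.
\end{proof}

\section{Gauss-Bonnet-Chern Theorem}

\begin{thm}
Let $M$ be a closed Riemannian manifold of dimension $n$. If $n$ is even, then
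$$
\chi(M)=\int_M\Pf\Bigl(\frac{\Omega}{2\pi}\Bigr).
$$
If $n$ is odd, then $\chi(M)=0$.
\end{thm}

\begin{proof}
Let $n$ be even. For $I\in\Nv$ the hypersurface $\Sigma_I$ is diffeomorphic to
$S^n$, so $E(\Sigma_I)=2$ by Lemma~\ref{sphere}. By Theorem~\ref{cancel} and
Lemma~\ref{count},
$$
2E(M)=\sum_{I\in\Nv}(-1)^{|I|-1}\cdot 2=2\chi(M).
$$

Let $n$ be odd. In a product frame, the curvature matrix of $M\times M$ is block
diagonal with two blocks of odd size. Every term of~\eqref{pf} then contains an
entry outside the blocks, so the Pfaffian vanishes. By the even case,
$\chi(M\times M)=0$. On the other hand, $\chi(U_I\times M)=\chi(M)$ for
$I\in\Nv$ by homotopy invariance. So formula~\eqref{mv} for the covering by the
sets $U_i\times M$, together with Lemma~\ref{count}, gives
$\chi(M\times M)=\chi(M)^2$. Thus $\chi(M)=0$.
\end{proof}

\section{Discussion}

Let us compare the argument with the most economical routes known to us. One of
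them uses the independence of $\int\Pf\Omega$ of the connection. One makes a
normalized vector field parallel away from its zeros, evaluates the
contribution of each zero, and quotes the Poincar\'e-Hopf Theorem. That route
already contains the argument of Lemma~\ref{sphere}. The routes of Chern and of
Mathai and Quillen use an explicit form on the sphere bundle or on $TM$ instead.
All three need a vector field with isolated zeros and a proof that its total
index is $\chi(M)$. The latter comes from Morse theory, from a triangulation, or
from the class of the diagonal. In~\cite{BT}, for instance, good coverings and
the Mayer-Vietoris sequence are used to prove Poincar\'e duality, the K\"unneth
formula and the Thom isomorphism, and these in turn are used to compute the
class of the diagonal. Here the good covering and the Mayer-Vietoris sequence
suffice, and the only curvature integral evaluated is that of a constant over
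the round sphere.

Corollary~\ref{reduce} belongs to a known family of statements which single out
the Euler characteristic by locality. For differential invariants of a metric
there is a theorem of Gilkey, refined in~\cite{NN}, which under algebraic
hypotheses determines even the integrand up to a divergence. For simplicial
complexes there are the theorems of Levitt~\cite{Lev} and Forman~\cite{For}.
Closest in spirit is the description of cut-and-paste invariants by
J\"anich~\cite{Jan} and by Karras, Kreck, Neumann and Ossa~\cite{KKNO}. It also
reduces formulas such as~\eqref{gbc} to examples, but it rests on surgery. The
explicit identity~\eqref{main} takes the place of that theory.

Finally, what has been proved here is the global formula~\eqref{gbc}, in all
dimensions and without assuming orientability. The symbol calculus and the
general trace formulas of~\cite{Vor}, which have other uses, are bypassed and
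not reproved. The argument also says nothing about the pointwise limit of the
heat kernel supertrace found in~\cite{Pat}.

\end{document}
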